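# Integrals of motion of the Haldane–Shastry and Inozemtsev models with mobile particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple the $SU(p)$ Haldane–Shastry chain, or its elliptic version, to any number of particles that move in the continuum and carry the conjugate spin. For a particular mass and set of couplings, we construct an infinite family of commuting integrals of motion of the resulting Kondo–Heisenberg model. In the Haldane–Shastry case they commute with a Yangian and have additive eigenvalues. Without mobile particles they reduce to the known integrals of the two chains.

---

Chains with inverse-square or elliptic exchange are among the few long-range quantum systems known to be integrable. They consist of $N$ spins in $V=\mathbb C^p$ at the points $x_j=j\omega/N$, with Hamiltonian

$$\mathcal H_{\rm ch}=-\sum_{i<j}v(x_{ij})P_{ij},\qquad x_{ij}=x_i-x_j, \tag{1}$$

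where $P_{ij}$ exchanges two spins. We treat two cases.

- **(T)** The Haldane–Shastry chain [1], with $v(x)=1/(4\sinh^2(x/2))$ and $\omega=2\pi i$.
- **(E)** The Inozemtsev chain [2], with $v=\wp$, periods $1$ and $\tau\in i\mathbb R_+$, and $\omega=1$.

The first chain has a Yangian symmetry [3,4]. Talstra and Haldane [5] constructed its integrals of motion by freezing [6] a model of moving particles and keeping the first order in $\hbar$. Liashyk, Reshetikhin and Sechin [7] put this limit in a general framework, and Chalykh [8] carried it out for the elliptic chain. Anisotropic versions are also known [9]. In all these constructions the spins are the only quantum degrees of freedom that survive the limit.

In this letter we show that both chains stay integrable when coupled to $M$ mobile quantum particles. These have coordinates $y_a$ and spins in $V^*$. Let $P_{ab}$ exchange two such spins, and let $E_{aj}$ be $p$ times the projector on the singlet in $V_a^*\otimes V_j$. With $\partial_a=\partial/\partial y_a$, the Hamiltonian is

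$$\mathcal H=-\frac p2\sum_a\partial_a^2+\sum_{a<b}\Big(\frac1p-P_{ab}\Big)v(y_a-y_b)+\sum_{a,j}E_{aj}\,v(y_a-x_j)+\mathcal H_{\rm ch}. \tag{2}$$

*For all $p\ge2$, $N\ge1$ and $M\ge0$ we construct matrix differential operators $H_2,H_3,\dots$ in the $y_a$ with the following properties. Their coefficients have the periods of $v$ and are singular only where $\mathcal H$ is.*

- *(a) They commute with one another, and $H_2=-2\mathcal H+\mathrm{const}$.*
- *(b) $H_k=p^{k-1}\sum_a\partial_a^k+$ terms of lower order. Hence $H_2,\dots,H_{M+1}$ are algebraically independent.*
- *(c) For $M=0$ they are the integrals of Ref. [5] in case (T) and the principal integrals of Ref. [8] in case (E), up to signs, additive constants and the total momentum.*
- *(d) In case (T) they commute with a representation of the Yangian of $\mathfrak{gl}_p$. They have formal joint eigenfunctions with the additive eigenvalues (23).*

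In case (E) we may place the mobile particles on the line $\mathbb R+\tau/2$. Their coupling to the chain is then real and smooth, and $\mathcal H$ is formally Hermitian. For $p=2$ we have $E_{aj}=\frac12-2\,\mathbf s_a\cdot\mathbf S_j$, so (2) is a Kondo–Heisenberg model with interacting carriers in the continuum. The solvable Kondo lattices of Ref. [10] have lattice electrons and different interactions. To our knowledge, the model (2) and its integrals are new.

We obtain (2) by freezing only one species in a two-species model. Let $\hbar+\hbar'=p$, and let $r,s$ run over all $N+M$ particles. Put $\hbar_j=\hbar$, $\hbar_a=\hbar'$ and

$$h_{ij}=\frac1\hbar-P_{ij},\qquad h_{ab}=\frac1{\hbar'}-P_{ab},\qquad h_{aj}=h_{ja}=E_{aj}.$$

The unfrozen Hamiltonian is

$$\mathsf H=\hbar\Big[\sum_r\hbar_r\partial_r^2-2\sum_{r<s}h_{rs}\,v(x_{rs})\Big], \tag{3}$$

where $x_a$ means $y_a$. We expand in $\hbar$ at fixed $\hat\xi_j=\hbar\partial_j$. The zeroth order is the classical Calogero–Moser Hamiltonian of the $x_j$. The first order, taken at the equilibrium $x_j=j\omega/N$, is $-2\mathcal H$.

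The main task is to find integrals of (3) whose dependence on $\hbar$ is controlled well enough to be frozen. We will see that at $\hbar'=1/m$, with $m$ an integer, a mobile particle can be realized as a cluster of $pm-1$ ordinary ones. We then continue in $m$ to the freezing point $m=1/p$, where the cluster size is zero.

Several of the tools are borrowed. For $p=1$, (3) is the deformed Calogero–Moser operator [11], and continuation in a discrete parameter is familiar from that theory. Restriction to clusters is due to Feigin, and was extended to spins by Feigin, Vasilev and Vrabec [12] at couplings corresponding to $m=1$. The operators $T_{\alpha\beta}$ below generate the deformed double current algebra [13,14]. For $v=1/x^2$, we regard (3) as implicit in the coproduct and duality of that algebra [14], and claim no novelty for it. The final freezing step adapts the argument of Refs. [7,8].

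We begin by collecting what is needed about $n$ particles of a single species, with spins in $V$. Let $K_w$ permute the coordinates and $P_w$ the spins. Call an operator *invariant* if it commutes with every $K_wP_w$. Define

$$\Pi\sum_wA_wK_w=\sum_w\mathrm{sgn}(w)A_wP_w^{-1}.$$

This is the restriction to antisymmetric wavefunctions, so $\Pi$ is multiplicative on invariant operators. The rational Dunkl operators

$$D_i=\hat\xi_i+\sum_{j\ne i}\frac{K_{ij}}{x_{ij}} \tag{4}$$

commute, and $\Pi\sum_iD_i^2$ is (3) with $M=0$ and $v=1/x^2$.

A *family* is a sequence $A=(A^{(n)})_{n\ge0}$ of invariant matrix differential operators, polynomial in $\hbar$ and the $\hat\xi_i$. Let $A^J$ be the copy that acts on a set $J$ of particles, and put $A_I=\sum_{J\subset I}(-1)^{|I\setminus J|}A^J$. Then $A^{(n)}=\sum_IA_I$. We call $A$ *admissible* if it satisfies two conditions.

- **(A1)** It is $l$-body for some $l$, meaning that $A_I=0$ for $|I|>l$.
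- **(A2)** $A^{(n)}=\Pi\sum_\gamma g_\gamma(x)D^\gamma$, a finite sum with matrices $g_\gamma$ holomorphic at $x=0$.

Admissible families form an algebra, because commuting $D_i$ past a holomorphic function produces only derivatives and divided differences. We call $A$ *periodic* if its coefficients are meromorphic, have the periods of $v$ in each variable, and have poles only where two coordinates agree modulo periods.

In both cases there are commuting, periodic, admissible families

$$\mathcal L_k=\sum_i\hat\xi_i^k+\text{lower order}$$

that are scalar modulo $\hbar$. Moreover $\mathcal L_1=\sum_i\hat\xi_i$, and $\mathcal L_2$ is (3) with $M=0$.

In case (T) we take $\mathcal L_k=\Pi\,C_k$, where $C_k=\sum_i\hat D_i^k$ and

$$\hat D_i=\hat\xi_i+\frac12\sum_{j\ne i}\Big(\coth\frac{x_{ij}}2-\mathrm{sgn}(i-j)\Big)K_{ij}. \tag{5}$$

The $\hat D_i$ commute, and $C_k$ commutes with the $K_w$ [4,5]. Admissibility holds because $\hat D_i-D_i$ has coefficients holomorphic at $0$.

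To see that $C_k$ is scalar modulo $\hbar$, subtract its coefficient of the identity permutation. That coefficient is a symmetric function of $(x,\xi)$, so the remainder $\sum_{w\ne1}a_wK_w$ still commutes with the $\hat D_i$ modulo $\hbar$. Its terms of highest degree in $\xi$ obey $(\xi_i-\xi_{w(i)})a_w=0$ for all $i$, so the remainder vanishes.

In case (E) we use the commuting operators

$$D_i(\lambda)=\hat\xi_i+\sum_{j\ne i}\frac{\sigma(x_{ij}-\lambda_{ij})}{\sigma(x_{ij})\,\sigma(-\lambda_{ij})}K_{ij},\qquad\lambda_{ij}=\lambda_i-\lambda_j. \tag{6}$$

We need the following results of Ref. [15], which are collected in Sec. 3 of Ref. [8].

1. Modulo $\hbar$, $\sum_iD_i^k$ is a scalar function of $(x,\xi)$. Substituting $\lambda_i$ for $x_i$ and $D_i(\lambda)$ for $\xi_i$ in it gives an operator regular at $\lambda=0$. Setting $\lambda=0$, $\hbar=0$ and $K_w=1$ then gives a classical elliptic Hamiltonian.
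2. The same substitution in this elliptic Hamiltonian gives an operator $C_k(\lambda)$ that is regular at $\lambda=0$ and scalar modulo $\hbar$.
3. The $C_k(0)$ commute with one another and with the $K_w$.

We take $\mathcal L_k=\Pi\,C_k(0)$. Condition (A1) holds because each step sums over a bounded number of labels, and forming $A_I$ commutes with the limit in $\lambda$.

For (A2), note that $D_i(\lambda)-D_i$ has coefficients holomorphic at $x=0$. Hence $C_k(\lambda)=\sum g_{\gamma w}(x,\lambda)D^\gamma K_w$ with $g_{\gamma w}$ holomorphic in $x$. These functions follow from the coefficients of $C_k(\lambda)$ by a triangular inversion, so they have no poles near $\lambda=0$. Finally, shifting $x$ by periods multiplies the coefficient of $K_w$ by the exponential of a linear form in $\lambda$, which equals $1$ at $\lambda=0$.

We now express every admissible family through operators that also make sense for two species. Let $\mathcal D$ be the algebra of matrix differential operators in $(x,y)$ that are polynomial in $\hat\xi_j$, $\partial_a$, $\hbar$ and $1/\hbar'$. Let $\mathsf H^0$ be (3) with $v=1/x^2$, and put $\delta A=[\mathsf H^0,A]/2\hbar$. Modulo $\hbar$, $\mathsf H^0$ is scalar and independent of $y$, so $\delta$ preserves $\mathcal D$. For a $p\times p$ matrix $X$ define

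$$J_\alpha(X)=\sum_jx_j^\alpha X_j+\sum_ay_a^\alpha\Big(\frac{\mathrm{tr}X}{\hbar'}-X_a^t\Big),\qquad T_{\alpha\beta}(X)=\frac{\alpha!}{(\alpha+\beta)!}\,\delta^\beta J_{\alpha+\beta}(X). \tag{7}$$

The operator $T_{\alpha\beta}$ is homogeneous of degree $\alpha-\beta$ under scaling of the coordinates. Its order is at most $\beta$, and its degree in $\hbar$ and $1/\hbar'$ is bounded in terms of $\beta$ alone. Since $J_\alpha(1)=\sum x_j^\alpha+(\hbar/\hbar')\sum y_a^\alpha$, we have

$$T_{0k}(1)=\sum_j\hat\xi_j^k+\hbar\,\hbar'^{\,k-1}\sum_a\partial_a^k+\text{lower order}. \tag{8}$$

On operators that are scalar and independent of $y$ modulo $\hbar$, the map $\delta$ acts modulo $\hbar$ as a classical Poisson bracket. Therefore *$T_{\alpha\beta}(1)$ is, modulo $\hbar$, a scalar independent of $y$ and of $M$.*

For $M=0$, the relations $[\sum_jD_j^2,x_i]=2\hbar D_i$ and $[\sum_jD_j^2,D_i]=0$ give

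$$T_{\alpha\beta}(X)=\Pi\sum_iX_i\,\mathrm{Sym}(x_i^\alpha D_i^\beta), \tag{9}$$

where Sym averages over orderings. This is an admissible $(\beta+1)$-body family with leading symbol $\sum_iX_ix_i^\alpha\xi_i^\beta$.

Let $A$ be admissible of order $k$, and expand it at the origin into homogeneous parts $A_d$, $d\ge-k$. We claim that

$$A_d^{(n)}=\mathcal P_d(T)\quad\text{for all }n, \tag{10}$$

where $\mathcal P_d$ is a noncommutative polynomial over $\mathbb C[\hbar]$, independent of $n$, with three properties.

- In each monomial the indices $\beta$ add up to at most $k$.
- The number of factors and the degree in $\hbar$ are bounded independently of $d$.
- If $A$ is scalar modulo $\hbar$, then only the $T_{\alpha\beta}(1)$ occur in $\mathcal P_d$ modulo $\hbar$.

The proof is by induction on $k$. By (A2), the order-$k$ symbol of $A_d^{(n)}$ is a polynomial in $x$ and $\xi$. By inclusion–exclusion the same holds for each $(A_d)_I$. By (A1) and invariance, the symbol is therefore an $n$-independent combination of sums

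$$\sum_{i_1,\dots,i_{l'}\ \text{distinct}}(B_1)_{i_1}\cdots(B_{l'})_{i_{l'}},\qquad l'\le l,$$

where each $B$ has the form $Xx^\alpha\xi^\beta$. Such a sum equals $\sum_i(B_1)_i$ times the corresponding sum for $B_2,\dots,B_{l'}$, minus sums with $l'-1$ indices. It is thus a polynomial in single sums, with at most $l$ factors.

Replace each single sum by its operator (9), and subtract the result from $A_d$. The remainder is admissible and has lower order. It is $(l+k)$-body, and its degree in $\hbar$ has grown by at most $k$. After at most $k+1$ steps nothing remains, which proves (10) and the first two properties. If $A_d$ is scalar modulo $\hbar$, we can subtract a polynomial that contains only the $T_{\alpha\beta}(1)$ modulo $\hbar$. The remainder is then again scalar modulo $\hbar$, which proves the third.

Next we identify a mobile particle with a cluster. Call $\hbar$ *special* if, for some integer $m\ge2$,

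$$\hbar'=\frac1m,\qquad\hbar=\frac{n_0}m,\qquad n_0=pm-1.$$

Consider antisymmetric polynomials in $n_0$ variables with values in $V^{\otimes n_0}$. Their lowest degree $d_0$ is reached by filling the one-particle levels $V,Vx,\dots,Vx^{m-2}$ and all but one state of $Vx^{m-1}$. The polynomials of this degree are translation invariant, since $\sum_i\partial_i$ lowers the degree. They form a copy of $V^*$ on which $\sum_iX_i$ acts as $m\,\mathrm{tr}X-X^t$.

Write the positions as $y+\eta_i$ with $\sum_i\eta_i=0$, and let $\mathcal W$ be the space of antisymmetric $V^{\otimes n_0}$-valued polynomials in $\eta$. Its lowest component $\mathcal W_{d_0}$ is the space just described. Conjugation by $\Delta^{-1/\hbar}$, with $\Delta=\prod_{i<j}x_{ij}$, turns $\hbar^{-2}\mathsf H^0$ on antisymmetric functions into the Dunkl Laplacian

$$\nabla^2=\sum_i\partial_i^2-\frac{2m}{n_0}\sum_{i<j}\Big[\frac{\partial_i-\partial_j}{x_{ij}}-\frac{1-K_{ij}}{x_{ij}^2}\Big]. \tag{11}$$

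The key fact is that *$\nabla^2\mathcal W$ has no component of degree $d_0$.*

This follows from a theorem of Berest, Etingof and Ginzburg [16]. At coupling $m/n_0$, with $m$ and $n_0$ coprime, $\mathbb C[\eta]$ has a graded quotient $L$ on which permutations and Dunkl operators act. The graded trace of a permutation $w$ on $L$ is $\det(1-q^mw)/\det(1-qw)$, with determinants taken on the space of the $\eta$.

Multiplying this trace by $1+q+\dots+q^{m-1}$ gives the graded trace of $w$ on $(\mathbb C[x]/x^m)^{\otimes n_0}$. The space $\Lambda^{pm-1}(V\otimes\mathbb C[x]/x^m)$ has graded dimension $p\,q^{d_0}(1+q+\dots+q^{m-1})$. So the antisymmetric part of $L\otimes V^{\otimes n_0}$ has graded dimension $p\,q^{d_0}$. The kernel of the projection of $\mathcal W$ onto it is therefore exactly $\mathcal W_{>d_0}$, and this kernel is preserved by $\nabla^2$. Since $\nabla^2$ lowers the degree, it also annihilates $\mathcal W_{d_0}$, and the key fact follows.

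Now take $n=N+Mn_0$ particles, and form $M$ clusters with centres $y_a$ and relative coordinates $\eta_a$. Work near a point where all $\eta_a=0$ and the $x_j,y_a$ are distinct. Consider functions

$$\Psi=\prod_a\Delta_a^{-1/\hbar}\,\Phi,$$

with $\Phi$ holomorphic and antisymmetric within each cluster. Let $R\Psi$ be the Taylor component of $\Phi$ of degree $d_0$ in every $\eta_a$. This is a function of $(x,y)$ with values in $V^{\otimes N}\otimes(V^*)^{\otimes M}$, and every such holomorphic function occurs.

The one-species operators $\mathsf H^0$ and $J_\alpha(X)$ preserve this class of functions. We compute their effect on $R\Psi$ term by term.

- The internal part of $\mathsf H^0$ for a cluster contributes nothing, by the key fact.
- The centre-of-mass part is $\hbar^2\partial_a^2/n_0=\hbar\hbar'\partial_a^2$.
- All other terms of $\mathsf H^0$, and the $J_\alpha(X)$, act through their values at $\eta=0$, because they involve no derivatives in $\eta$ and are holomorphic there.

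Write $P_{ij}$ in matrix units, and use $\sum_{i\in a}X_i=m\,\mathrm{tr}X-X_a^t$ and $n_0=\hbar m$. This gives

$$\begin{aligned}\sum_{i\in a}(1-\hbar P_{ij})&=n_0-\hbar(m-E_{aj})=\hbar h_{aj},\\ \sum_{i\in a,\ i'\in b}(1-\hbar P_{ii'})&=n_0^2-\hbar(pm^2-2m+P_{ab})=\hbar h_{ab}.\end{aligned} \tag{12}$$

Thus $R$ intertwines the one-species $\mathsf H^0$ and $J_\alpha(X)$ with their two-species versions. By (7), it does the same for every $T_{\alpha\beta}(X)$.

For an admissible family $A$, define $\rho(A_d)=\mathcal P_d(T)$, where $T$ now denotes the two-species operators. At special $\hbar$ we have shown that

$$R\,A_d^{(n)}=\rho(A_d)\,R. \tag{13}$$

The map $R$ is onto, and an element of $\mathcal D$ that vanishes for infinitely many $\hbar$ is zero. Hence $\rho(A_d)$ does not depend on the choice of $\mathcal P_d$. For the same reason, the formal series $\rho(A)=\sum_d\rho(A_d)$ is linear in $A$ and satisfies $\rho(AB)=\rho(A)\rho(B)$.

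We must still show that, *for periodic $A$, this series is the expansion of an element of $\mathcal D$ with periodic meromorphic coefficients, singular only at coinciding points.*

First let $\hbar$ be special. After conjugation by $\prod_a\Delta_a^{-1/\hbar}$, the coefficients of $A^{(n)}$ are holomorphic in $\eta$ up to a fixed power of $\prod_a\Delta_a$. Consider the part of $A^{(n)}\Psi$ that has degree $d_0$ in every $\eta_a$, once the prefactor is removed. It is a finite sum of differential operators in $(x,y)$ applied to Taylor components of $\Phi$. The coefficients of these operators are meromorphic and periodic, with poles only at coinciding points.

Expanding them at the origin amounts to replacing $A$ by the $A_d$. By (13), all these operators vanish except the one acting on $R\Psi$, and that one has the expansion $\sum_d\rho(A_d)$. This proves the assertion at special $\hbar$, together with $RA^{(n)}=\rho(A)R$.

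For general $\hbar$ we use the bounds following (7) and (10). For a fixed power $e$, the coefficients of $\hbar'^{\,e}\rho(A_d)$ are polynomials in $\hbar$ of degree bounded independently of $d$. Lagrange interpolation then writes the coefficients of $\rho(A)$ as a finite combination of their values at special $\hbar$. The assertion follows.

We now apply $\rho$ to the $\mathcal L_k$. The operators $\rho(\mathcal L_k)$ commute, and their leading terms are given by (8). By the third property of (10), and the statement following (8), they reduce modulo $\hbar$ to the classical Hamiltonians $f_k(x,\xi)$ of the $N$ particles $x_j$. Furthermore,

$$\rho(\mathcal L_1)=\sum_j\hat\xi_j+\hbar\sum_a\partial_a,\qquad\rho(\mathcal L_2)=\mathsf H+\text{const}. \tag{14}$$

The first identity is $\mathcal L_1=T_{01}(1)$. For the second, $\mathcal L_2-\mathsf H^0$ is a matrix function holomorphic at the origin, and $R$ evaluates it at $\eta=0$. Equation (12) gives the terms between different particles, and pairs within a cluster give a constant. The constant is $O(\hbar)$, since both sides reduce to $f_2$.

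It remains to freeze the $x_j$. Write the Weyl symbol of $\rho(\mathcal L_k)$, with respect to $(x,\xi)$, as

$$f_k+\hbar b_k+O(\hbar^2). \tag{15}$$

Here $b_k(x,\xi)$ is a matrix differential operator in $y$. In Weyl ordering, the commutator of a scalar, $y$-independent symbol with any other symbol is $\hbar$ times their Poisson bracket, up to $O(\hbar^3)$. Commutativity of the $\rho(\mathcal L_k)$ therefore gives

$$\{f_k,f_l\}=0,\qquad\{f_k,b_l\}-\{f_l,b_k\}+[b_k,b_l]=0. \tag{16}$$

Let $*$ denote the point $x_j=j\omega/N$, $\xi=0$. It is a critical point of $f_2=\sum\xi_j^2-2\sum_{i<j}v(x_{ij})$, because $v'$ is odd and periodic. The Hessian there is

$$2\sum_jd\xi_j^2-2\sum_{i<j}v''(x_{ij})(dx_i-dx_j)^2.$$

In both cases $v''(x_{ij})>0$, so the kernel of the Hessian consists of uniform translations. Differentiating $\{f_2,f_k\}=0$ at $*$ shows that the Hamiltonian vector field of $f_k$ lies in this kernel. Hence $df_k=c_k\,df_1$ at $*$ for some number $c_k$, and $c_2=0$.

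Replace $\rho(\mathcal L_k)$ by $\rho(\mathcal L_k)-c_k\rho(\mathcal L_1)$. The Poisson brackets in the second equation of (16) then vanish at $*$, so the operators

$$H_k=b_k(*)-c_k\sum_a\partial_a \tag{17}$$

commute. Together with (14) this proves (a). Property (b) follows from (8), since the power sums of degrees $2,\dots,M+1$ in $M$ variables are algebraically independent.

For $M=0$ we have $\rho(\mathcal L_k)=\mathcal L_k^{(N)}$. After the sign change $K_{ij}\to-K_{ij}$, our construction is then that of Refs. [5,8]. A different ordering of the scalar $f_k$ changes $H_k$ only by a constant, and Ref. [5] keeps in addition the term $c_k\sum_j\partial_j$. This proves (c).

The same argument carries over other symmetries. Let $Y$ be a periodic admissible family that commutes with the $\mathcal L_k$, and let $\bar Y$ be the value of $\rho(Y)$ at $\hbar=0$ and at the point $*$. The first order in $\hbar$ of $[\rho(\mathcal L_k-c_k\mathcal L_1),\rho(Y)]=0$ gives $[H_k,\bar Y]=0$. The map $Y\mapsto\bar Y$ is an algebra homomorphism.

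In case (T) we apply this to

$$Y_\beta(X)=\Pi\sum_iX_i\,(K_{1i}\hat D_1K_{1i})^\beta,\qquad K_{11}=1. \tag{18}$$

These families are periodic and admissible. They commute with the $\mathcal L_k$, because $C_k$ commutes with $\hat D_1$ and the $K_w$. They are the Yangian generators of Ref. [4], and obey quadratic relations that do not depend on $n$. The $\bar Y_\beta(X)$ therefore represent the Yangian and commute with every $H_k$. For traceless $X$, $\bar Y_0(X)$ is the total spin. This proves the first half of (d).

As an independent check on the model, we give a cubic integral in closed form. Take $v=\wp$, and write $[\ ,\ ]_+$ for the anticommutator. With

$$\Xi_{rst}=(\zeta_{rs}+\zeta_{st}+\zeta_{tr})^3+\tfrac12(\wp'_{rs}+\wp'_{st}+\wp'_{tr}),$$

consider

$$\mathsf I=\sum_r\hbar_r^2\partial_r^3-\frac32\sum_r\hbar_r\Big[\partial_r,\sum_{s\ne r}h_{rs}\wp_{rs}\Big]_+-\sum_{r<s<t}\Xi_{rst}\,[h_{rs},h_{st}]. \tag{19}$$

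The terms of $[\mathsf H/\hbar,\mathsf I]$ involve two, three or four particles.

The two-particle terms reduce to $\frac12(\hbar_r-\hbar_s)\big((\hbar_r+\hbar_s)h_{rs}-h_{rs}^2\big)\wp'''_{rs}$. This vanishes because $E^2=pE$, which is where $\hbar+\hbar'=p$ is needed.

For three particles, the addition theorem gives

$$\partial_1\Xi_{123}=3\wp_{23}(\wp_{31}-\wp_{12}),\qquad\partial_1(\wp_{12}\wp_{31})=\tfrac23\,\Xi_{123}(\wp_{31}-\wp_{12}).$$

The first identity cancels the terms containing a derivative. The second reduces the remaining terms to

$$[h_{12},[h_{12},h_{23}]]=\hbar_2[h_{12},h_{23}]_+-\hbar_1[h_{12},h_{13}]_+.$$

If particles 1 and 2 are of the same species, both sides equal $2(h_{23}-h_{13})$. Otherwise we may assume that 3 is of the same species as 1. Both sides then equal $p[E_{12},P_{13}]_+-2E_{12}$.

The four-particle terms are multilinear in the four spins. Their coefficients are of the form $\Xi_{123}(\wp_{34}-\wp_{41})$ plus cyclic permutations of $1,2,3,4$. This is an odd elliptic function without poles, so it is zero.

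Freezing $\hbar\mathsf I$ as in (17) gives an operator that commutes with $\mathcal H$ and has the same leading term as $H_3$:

$$p^2\sum_a\partial_a^3-\frac{3p}2\sum_a\Big[\partial_a,\sum_{s\ne a}h_{as}\wp_{as}\Big]_++3\sum_{j=1}^{N-1}\wp\Big(\frac jN\Big)\sum_a\partial_a-\sum_{r<s<t}\Xi_{rst}[h_{rs},h_{st}]. \tag{20}$$

The last sum runs over sites and mobile particles alike. For $M=0$ it is Inozemtsev's cubic charge [2].

Finally we compute eigenvalues in case (T). Put $u_a=e^{y_a-y_{a+1}}$ for $a<M$, and $u_M=e^{y_M}$. We claim that the coefficients of $H_k$ are holomorphic at $u=0$, and that

$$H_k\big|_{u=0}=H_k^{\rm ch}+\sum_a\epsilon_k(\partial_a),\qquad\epsilon_k(\nu)=p^{k-1}B_k\big(\nu+\tfrac12\big)-c_k\nu. \tag{21}$$

Here $H_k^{\rm ch}$ is the integral of the chain alone, and $B_k$ is the Bernoulli polynomial.

Take $\hbar$ special. Divide the particles into consecutively labelled blocks: the $M$ clusters, followed by the $N$ remaining particles. If $i$ and $j$ lie in different blocks, the coefficient of $K_{ij}$ in (5) vanishes at $u=0$. In any monomial of $C_k$, the leftmost factor of this kind has only exchanges within blocks to its left. Its coefficient therefore still vanishes at $u=0$, and the other coefficients are holomorphic in $u$.

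So $\mathcal L_k$ tends to the sum of the $\mathcal L_k$ of the blocks. This limit commutes with taking Taylor components in $\eta$, and it remains to treat a single cluster. For $\Phi\in\mathcal W_{d_0}$, let

$$\Psi=e^{(\nu-d_0)y}\prod_{i<j}\Big(2\sinh\frac{x_{ij}}2\Big)^{-1/\hbar}\,\Phi(e^{x_1},\dots,e^{x_{n_0}}),\qquad R\Psi=e^{\nu y}\Phi.$$

After conjugation by the prefactor, the $\hat D_i$ preserve polynomials in the $e^{x_i}$ of given degree. Since $\mathcal W_{d_0}$ is irreducible under $SU(p)$, $\Psi$ is an eigenfunction of $\mathcal L_k$.

Now apply the block argument with blocks of one particle. It shows that the eigenvalue is $\sum_i(\hbar\mu_i)^k$, where $e^{\mu\cdot x}$ is the leading term of $\Psi$ for $\mathrm{Re}\,x_1\ll\dots\ll\mathrm{Re}\,x_{n_0}$. Write $i-1=p\,i'+i''$ with $0\le i''<p$. Up to constants independent of $i$,

$$\hbar\mu_i=\hbar i'-(i-1)=-\hbar'(i'+m\,i'').$$

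The integer $i'+m\,i''$ takes each of the values $0,\dots,n_0-1$ once. The $\hbar\mu_i$ are thus equally spaced, with spacing $\hbar'$ and mean $\hbar'\nu$, and the eigenvalue is

$$\frac{\hbar'^{\,k}}{k+1}\Big[B_{k+1}\Big(\nu+\frac{1+n_0}2\Big)-B_{k+1}\Big(\nu+\frac{1-n_0}2\Big)\Big]. \tag{22}$$

By interpolation, these formulas hold for all $\hbar$ with $n_0=\hbar/\hbar'$. The first order of (22) in $\hbar$ is $p^{k-1}B_k(\nu+\frac12)$, which proves (21).

Let $\chi$ be a spin state that is a joint eigenvector of the $H_k^{\rm ch}$, with eigenvalues $h_k$. These are given by the rapidity formula of Ref. [5]. Seek an eigenfunction of $H_2$ in the form $e^{\nu\cdot y}(\chi+\cdots)$, with a formal power series in $u$.

For generic $\nu\in\mathbb C^M$, the recursion for the coefficients has a unique solution. Indeed, the operator to be inverted at each order is $H_2^{\rm ch}$ plus a nonconstant linear function of $\nu$. Applying $H_k$ to this solution gives another solution, whose leading coefficient is read off from (21). By uniqueness, the series is a joint eigenfunction, and the eigenvalue of $H_k$ is

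$$h_k+\sum_{a=1}^M\Big[p^{k-1}B_k\big(\nu_a+\tfrac12\big)-c_k\nu_a\Big]. \tag{23}$$

This completes the proof of (d).

In summary, the integrals of motion of the Haldane–Shastry and Inozemtsev chains extend to a model with any number of mobile particles of conjugate spin and mass $1/p$. We have proved commutativity as an identity between differential operators. For the Hermitian elliptic model with $M=1$, the coefficients are smooth and periodic, so the $H_k$ also preserve every eigenspace of $\mathcal H$. For $M\ge2$ we have not analysed the self-adjoint boundary conditions at $y_a=y_b$, and (23) concerns formal eigenfunctions only. The spectrum of the Hermitian model remains to be found.

---

[1] F. D. M. Haldane, Phys. Rev. Lett. **60**, 635 (1988); B. S. Shastry, ibid. **60**, 639 (1988).

[2] V. I. Inozemtsev, J. Stat. Phys. **59**, 1143 (1990).

[3] F. D. M. Haldane, Z. N. C. Ha, J. C. Talstra, D. Bernard and V. Pasquier, Phys. Rev. Lett. **69**, 2021 (1992).

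[4] D. Bernard, M. Gaudin, F. D. M. Haldane and V. Pasquier, J. Phys. A **26**, 5219 (1993).

[5] J. C. Talstra and F. D. M. Haldane, cond-mat/9411065.

[6] A. P. Polychronakos, Phys. Rev. Lett. **70**, 2329 (1993).

[7] A. Liashyk, N. Reshetikhin and I. Sechin, *Quantum integrable systems on a classical integrable background*, arXiv:2405.17865.

[8] O. Chalykh, *Integrability of the Inozemtsev spin chain*, arXiv:2407.03276.

[9] J. Lamers, V. Pasquier and D. Serban, Commun. Math. Phys. **393**, 61 (2022); M. Matushko and A. Zotov, Nonlinearity **36**, 319 (2023).

[10] *Exactly solvable Kondo lattice model*, cond-mat/9409010; *Exact solution of a Kondo lattice model*, cond-mat/9911050.

[11] O. Chalykh, M. Feigin and A. Veselov, J. Math. Phys. **39**, 695 (1998); A. N. Sergeev and A. P. Veselov, Commun. Math. Phys. **245**, 249 (2004), and arXiv:1311.0853.

[12] M. Feigin, arXiv:0809.3487; M. Feigin, M. Vasilev and M. Vrabec, arXiv:2509.14099.

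[13] P. Etingof, D. Kalinov and E. Rains, arXiv:2005.13604; D. Kalinov, arXiv:2101.08317.

[14] D. Gaiotto, M. Rapčák and Y. Zhou, arXiv:2309.16929.

[15] P. Etingof, G. Felder, X. Ma and A. Veselov, J. Algebra **329**, 107 (2011); O. Chalykh, arXiv:1804.01766, Proposition 5.1.

[16] Yu. Berest, P. Etingof and V. Ginzburg, math/0208138; see also T. Chmutova and P. Etingof, math/0303194, Corollary 3.3.
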